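\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{question}{Question}

\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\dalt}{dalt}

\begin{document}
\title[Alternating numbers on three and four strands]{Alternating numbers of torus knots on three and four strands: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Feller, Pohlmann, and Zentner's formula for the alternating number of torus knots of braid index $3$ and $4$. One braid identity displays the required crossing changes for both braid indices at once. The matching lower bound is read off from the first terms of the Alexander polynomial, by means of the $\Upsilon$-invariant.
\end{abstract}
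\maketitle

\section{Introduction}
How many crossings of a knot $K$ must be changed to obtain an alternating knot? The minimum, taken over all diagrams, is Kawauchi's \emph{alternating number} $\alt(K)$~\cite{Kawauchi}. This note contains a short proof of the following result.

\begin{thm}[Feller, Pohlmann, and Zentner~\cite{FPZ}]\label{thm:main}
For every integer $n\geq 1$, each of the knots
\[T_{3,3n+1},\qquad T_{3,3n+2},\qquad T_{4,2n+1}\]
has alternating number $n$. Hence $\alt(K)=\lfloor g(K)/3\rfloor$ for every torus knot $K$ of braid index $3$ or $4$, where $g$ denotes the genus.
\end{thm}

For the upper bound, we show that all three knots are closures of braids of the form
\[w\,z^n\,\sigma_2\,(z\,\sigma_2^2)^n,\]
where $w$ and $z$ do not involve $\sigma_2$. Each of the $n$ squares $\sigma_2^2$ is removed by one crossing change, and what remains closes up to an alternating knot. For the lower bound, we use three general properties of Ozsv\'ath, Stipsicz, and Szab\'o's $\Upsilon$-invariant~\cite{OSS}. Apart from textbook facts on braids and torus knots, nothing else is assumed.
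\medskip

We compare this with earlier work. Abe~\cite{Abe} bounded $\alt$ from below by playing Rasmussen's invariant off against the signature. For the knots above, this gives $n$ if $n$ is even and $n-1$ if $n$ is odd~\cite{Kanenobu}. The gap was closed in~\cite{FPZ} by using $\tau$ and $\Upsilon(1)$ instead, with the values of $\Upsilon(1)$ taken from a separate calculation~\cite{Feller16}. These values also follow from the recursion later proved by Feller and Krcatovich~\cite{FK}. The idea of our lower bound is that of~\cite{FPZ}, in the form given by Friedl, Livingston, and Zentner~\cite{FLZ}, who compare $\Upsilon(t)/t$ at two parameters. What we save is the calculation: only an inequality for $\Upsilon(1)$ is needed, and a single term of the defining maximum in \ref{U3} below provides it.

The main simplification concerns the upper bound, which so far had separate proofs for the two braid indices. On three strands it is due to Kanenobu~\cite{Kanenobu}; see also~\cite{AK,Feller14}, and \cite{Truol} for general positive $3$-braids. On four strands it is proved in~\cite{FPZ} by a sequence of pictured isotopies that depends on the parity of $n$. The braid word manipulations in~\cite{BFLZ,JLPZ} have a different aim, namely an alternating \emph{diagram}, and use $n+1$ crossing changes. We arrive at the same alternating knots as~\cite{Feller14} and~\cite{FPZ}, but by one computation, which needs neither figures nor induction and does not see the parity of $n$. It rests on a standard relation in the braid group (Lemma~\ref{lem:commute}).

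\section{A lower bound for the alternating number}\label{sec:lower}
Let $T_{p,q}$ be a nontrivial positive torus knot, and let $g=(p-1)(q-1)/2$ be its genus. Its Alexander polynomial has the form
\begin{equation}\label{eq:alex}
\Delta(x)=\frac{(1-x)(1-x^{pq})}{(1-x^p)(1-x^q)}=\sum_{i=0}^{2\ell}(-1)^i x^{e_i},
\qquad 0=e_0<e_1<\dots<e_{2\ell}=2g.
\end{equation}
The invariant $\Upsilon_K(t)$ has the following properties for $0\leq t\leq 1$; see Proposition~1.10 and Theorems~1.14 and~1.15 of~\cite{OSS}.
\begin{enumerate}[label=(\roman*)]
\item\label{U1} Turning a positive crossing into a negative one increases $\Upsilon(t)$ by an amount that lies in $[0,t]$.
\item\label{U2} If $A$ is an alternating knot with signature $\sigma(A)$, then $\Upsilon_A(t)=t\,\sigma(A)/2$.
\item\label{U3} In the notation of~\eqref{eq:alex},
\[\Upsilon_{T_{p,q}}(t)=\max_{0\leq i\leq \ell}\Big\{t\,(e_{2i}-g)-2\sum_{0\leq j<i}(e_{2j+1}-e_{2j})\Big\}.\]
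\end{enumerate}
In~\cite{OSS}, the term in braces is written $m_{2i}-t\alpha_{2i}$, where $\alpha_i=g-e_i$, $m_0=0$, and $m_{2i+2}=m_{2i}-2(\alpha_{2i}-\alpha_{2i+1})$.

\begin{prop}\label{prop:criterion}
Let $K=T_{p,q}$ be as above, and let $k\leq\ell$ be a positive integer such that $e_{2j+1}=e_{2j}+1$ for all $j<k$. Then $\alt(K)\geq e_{2k}-2k$.
\end{prop}
\begin{proof}
Suppose that changing $u$ positive and $v$ negative crossings turns $K$ into an alternating knot $A$. By \ref{U1} and \ref{U2},
\begin{equation}\label{eq:sandwich}
-v\leq \frac{\sigma(A)}{2}-\frac{\Upsilon_K(t)}{t}\leq u\qquad\text{for } 0<t\leq 1.
\end{equation}
At $t=1/g$, the term $i=0$ in \ref{U3} equals $-1$ and every other term is at most $1-2$, so $\Upsilon_K(t)/t=-g$. At $t=1$, the term $i=k$ shows that $\Upsilon_K(1)\geq e_{2k}-g-2k$. Inserting these two facts into~\eqref{eq:sandwich} gives
\[e_{2k}-2k-v\leq \frac{\sigma(A)}{2}+g\leq u.\]
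Thus $u+v\geq e_{2k}-2k$.
\end{proof}

\begin{prop}\label{prop:lower}
If $K$ is $T_{3,3n+1}$, $T_{3,3n+2}$, or $T_{4,2n+1}$ with $n\geq1$, then $\alt(K)\geq n$.
\end{prop}
\begin{proof}
Write $K=T_{p,q}$ with the indices in the order given. Put $k=n$ if $p=3$ and $k=\lceil n/2\rceil$ if $p=4$. In both cases
\[(k-1)p+1<\min(kp,q)=n+2k.\]
Expanding~\eqref{eq:alex} as a power series, we have
\[\Delta(x)\equiv(1-x)(1+x^p+x^{2p}+\cdots)+x^q \pmod{x^{q+1}}.\]
Since $kp\neq q$, it follows that
\[\Delta(x)=\sum_{j=0}^{k-1}\big(x^{jp}-x^{jp+1}\big)+x^{n+2k}+\text{terms of higher degree}.\]
So Proposition~\ref{prop:criterion} applies with $e_{2k}=n+2k$.
\end{proof}

\section{An upper bound for the alternating number}\label{sec:upper}
We write $a,b,c$ for the braid generators $\sigma_1,\sigma_2,\sigma_3$, so that $aba=bab$, $bcb=cbc$, and $ac=ca$. Conjugacy is denoted by $\sim$. The knots $T_{3,q}$ and $T_{4,q}$ are the closures of $(ab)^q\in B_3$ and $(abc)^q\in B_4$. Set
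\[z=a^2\ \text{ in } B_3\qquad\text{and}\qquad z=ac\ \text{ in } B_4.\]
In $B_3$, the braid
\begin{equation}\label{eq:twist}
(zb)^2=a(aba)ab=a(bab)ab=(ab)^3
\end{equation}
is the full twist, which is central.

\begin{lemma}\label{lem:commute}
In both groups, $z$ commutes with $bzb$. Consequently, for all $n\geq 1$,
\begin{equation}\label{eq:key}
(zb)^{2n}\,b=z^n\,b\,(zb^2)^n.
\end{equation}
\end{lemma}
\begin{proof}
In $B_3$, the product $z\cdot bzb$ is central by~\eqref{eq:twist}, so its two factors commute. In $B_4$, we have
\[a\cdot bacb=bab\cdot cb=ba\cdot cbc=bacb\cdot c.\]
Exchanging the roles of $a$ and $c$ gives $c\cdot bacb=bacb\cdot a$. Hence $ac$ commutes with $bacb$. In either group, we conclude that
\[(zb)^{2n}\,b=(z\cdot bzb)^n\,b=z^n(bzb)^n\,b=z^n\,b\,(zb^2)^n.\qedhere\]
\end{proof}

\begin{prop}\label{prop:upper}
Let $n\geq 1$. The knots $T_{3,3n+1}$, $T_{3,3n+2}$, and $T_{4,2n+1}$ have diagrams in which $n$ crossing changes produce
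\[T_{2,4n+1},\qquad T_{2,4n+3},\qquad\text{and}\qquad T_{2,2n+1}\,\#\,T_{2,2n+1},\]
respectively. As these are alternating knots, the alternating number is at most $n$ in each case.
\end{prop}
\begin{proof}
The three knots are the closures of $w\,(zb)^{2n}\,b$ for $w=a$, $w=a^3$, and $w=ac$, respectively. Indeed,
\begin{align*}
(ab)^{3n+1}&=(zb)^{2n}\,ab=a\,(zb)^{2n}\,b,\\
(ab)^{3n+2}&=(zb)^{2n}\,a^2ba\sim a^3\,(zb)^{2n}\,b,\\
(abc)^{2n+1}&\sim(cab)^{2n+1}=(zb)^{2n}\,zb=ac\,(zb)^{2n}\,b.
\end{align*}
The first two lines use that~\eqref{eq:twist} is central, and the third uses that $z$ commutes with $(zb)^2=z\cdot bzb$.

By~\eqref{eq:key}, the closure of the word $w\,z^n\,b\,(zb^2)^n$ is therefore a diagram of the knot in question. Change one crossing in each of the $n$ factors $b^2$, turning it into $bb^{-1}=1$. Since $w$ commutes with $z$, the resulting braid is
\[w\,z^n\,b\,z^n\sim w\,z^{2n}\,b.\]
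In the three cases, this is $a^{4n+1}b$, $a^{4n+3}b$, and $a^{2n+1}c^{2n+1}b\sim a^{2n+1}b\,c^{2n+1}$. The closures of these braids are the three knots in the statement.
\end{proof}

\section{Proof of the main result}
Propositions~\ref{prop:lower} and~\ref{prop:upper} together give the first assertion of Theorem~\ref{thm:main}. For the second, recall that the braid index of the positive torus knot $T_{p,q}$ is $\min(p,q)$. Up to mirror image, which affects neither $\alt$ nor $g$, a torus knot of braid index $3$ or $4$ is thus one of $T_{3,3n+1}$, $T_{3,3n+2}$, $T_{4,2n+1}$ with $n\geq 1$. Their genera are $3n$, $3n+1$, and $3n$, so $\lfloor g/3\rfloor=n$ for each of them. \qed

\section{Perspectives}
For any $p\geq 3$, the Alexander polynomial of $T_{p,kp+1}$ begins with $\sum_{j<k}(x^{jp}-x^{jp+1})+x^{kp}$, and Proposition~\ref{prop:criterion} gives
\[\alt(T_{p,kp+1})\geq (p-2)k.\]
The asymptotic lower bound recorded in~\cite{FPZ} is $\lfloor (p-1)^2/4\rfloor$ crossing changes per full twist. This number equals $p-2$ for $p=3$ and $p=4$, and is larger for $p\geq5$. So it is a special feature of three and four strands that these first terms suffice.

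On five strands, the asymptotic bound is four crossing changes per full twist, and $4k+1$ changes are known to be enough for $T_{5,5k+1}$~\cite{JLPZ}.
\begin{question}
Is there an analogue of~\eqref{eq:key} in $B_5$ that turns $T_{5,5k+1}$ into an alternating knot with $4k$ crossing changes?
\end{question}

Finally, the diagrams obtained in Proposition~\ref{prop:upper} represent alternating knots but are not themselves alternating. Our argument therefore does not address the question from~\cite{FPZ} of whether the dealternating number satisfies $\dalt(T_{4,2n+1})=n$. By~\cite{BFLZ,JLPZ}, this number is $n$ or $n+1$.

\end{document}
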